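\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HP}{\operatorname{HP}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}

\begin{document}

\title[From finite to compact]{From finite to compact: a Thompson-type theorem and the Burnside-type problems for solvability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact group in which every three elements generate a solvable subgroup has a finite characteristic series with locally nilpotent factors. The same holds for a residually finite (or, more generally, a locally graded) group, provided the derived lengths of its two-generated subgroups are bounded. We also construct, for every prime $p$, a non-solvable two-generated residually-$p$ group which satisfies a law from every recursive sequence of words descending along the derived series. This answers in the negative the restricted Burnside problem for solvability posed by Guralnick, Plotkin and Shalev.
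\end{abstract}

\maketitle

\section{Introduction}

The solvability of a finite group can be read off from its small subgroups \cite{Th}, \cite{Fl}:

\begin{theorem}[Thompson]\label{th:Th}
A finite group is solvable as soon as all its two-generated subgroups are.
\end{theorem}

This criterion has been refined in two directions. Gordeev, Grunewald, Kunyavski\u\i\ and Plotkin \cite{GGKP}, and independently Guest \cite{Gu}, proved a solvable analogue of the Baer--Suzuki theorem, which shows that pairs of conjugate elements suffice. In the other direction, finite solvable groups have been characterized by Engel-like laws \cite{BW}, \cite{BGGKPP}, \cite{BWW}. For example, put
\[
s_1=x,\qquad s_{n+1}=[s_n^{-y},s_n].
\]
By \cite{BWW}, a finite group is solvable exactly when it satisfies one of the laws $s_n=1$.

Call a sequence $u_1,u_2,\dots$ of words in $x_1,\dots,x_k$ \emph{recursive} if $u_{n+1}=f(u_n,x_1,\dots,x_k)$ for a fixed word $f$. Call it \emph{descending} if every solvable group satisfies $u_n=1$ for all large $n$. The sequences just cited have both properties.

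Thompson's criterion extends to linear groups \cite{GKPS} and to locally solvable-by-finite groups \cite{Na}. It fails for residually finite groups, because of Golod's infinite finitely generated groups in which all subgroups on a given number of generators are nilpotent. For nilpotency, this obstacle disappears once one assumes either a uniform bound or compactness \cite{Wi}, \cite{WZ}:

\begin{theorem}[Wilson, Zelmanov]\label{th:WZ}
Residually finite $n$-Engel groups and profinite Engel groups are locally nilpotent.
\end{theorem}

The search for solvable counterparts of this theorem was proposed by Guralnick, Plotkin and Shalev \cite{GPS} (see also \cite{GKP}). Part (a) below is their version of the restricted Burnside problem, and part (b) is the corresponding question about Theorem \ref{th:Th}.

\begin{problem}\label{pr}
(a) Let $(u_n)$ be one of the recursive sequences characterizing finite solvable groups. Must a residually finite group, or a profinite group, that satisfies a law $u_n=1$ be locally solvable?

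(b) Suppose that all subgroups on few generators of a compact group are solvable, or that those of a residually finite group are solvable of bounded derived length. What is the structure of the group?
\end{problem}

Our main result concerns part (b).

\begin{theorem}\label{th:compact}
Let $G$ be a compact Hausdorff group in which every three elements generate a solvable subgroup. Then $G$ has a finite series of characteristic subgroups with locally nilpotent factors.
\end{theorem}

No bound on the derived lengths is assumed here. When there is such a bound, compactness can be dropped. Recall that a group is \emph{locally graded} if each of its nontrivial finitely generated subgroups has a proper subgroup of finite index. Residually finite groups are locally graded.

\begin{theorem}\label{th:graded}
Let $G$ be a group whose three-generated subgroups are solvable and whose two-generated subgroups have derived length at most $d$. Then $G$ has a characteristic series of length at most $d$ whose factors are Engel groups. If $G$ is locally graded, these factors are locally nilpotent.
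\end{theorem}

\begin{corollary}\label{cor}
{\rm(i)} The groups of Theorem \ref{th:compact}, and the locally graded groups of Theorem \ref{th:graded}, are elementary amenable as abstract groups. Their finitely generated just infinite sections are virtually abelian.

{\rm(ii)} Finite groups whose three-generated subgroups have derived length at most $d$ do not yield a family of expanders with respect to generating sets of bounded size.
\end{corollary}

Part (a) of Problem \ref{pr} has a negative answer, whatever the recursion and the number of variables.

\begin{theorem}\label{th:counter}
For every prime $p$ there is a two-generated residually-$p$ group $\Gamma_p$ which is not solvable and has the following property: for every descending recursive sequence $(u_n)$, the group $\Gamma_p$ satisfies the law $u_n=1$ for all sufficiently large $n$.
\end{theorem}

The pro-$p$ completion of $\Gamma_p$ satisfies the same laws and is not locally solvable. Likewise, for a fixed large $n$, the two-generated finite $p$-groups satisfying $s_n=1$ have unbounded derived length.

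\begin{remark}
The length $d$ in Theorem \ref{th:graded} is attained by the iterated wreath product $\Z\wr(\Z\wr\cdots)$ of $d$ copies of $\Z$. The factors need not be solvable, as the group $B$ of Section \ref{sec:rec} shows. By Golod's examples, the bound $d$ cannot be omitted.
\end{remark}

\begin{remark}
The best conceivable answer to Problem \ref{pr}(b) would be that \emph{two} elements suffice and that the group is \emph{locally solvable}. We prove neither statement. Our argument needs a third generator, and it does not decide whether the locally nilpotent factors of a finitely generated group are solvable. To our knowledge, even the amenability of the groups in Theorems \ref{th:compact} and \ref{th:graded} was not known. For arbitrary laws, the amenability of residually finite groups is a question raised in \cite{CM}.
\end{remark}

\begin{remark}
The earlier work closest to Theorem \ref{th:graded} is Wilson's \cite{Wi}, where two-generated subgroups are subject to a rank or an Engel condition. Theorem \ref{th:Engel} below is an infinite counterpart of the counting of complements which shows that the Fitting length of a finite solvable group is attained on a two-generated subgroup \cite{CFH}. In place of counting we use Leavitt-type relations; their connection with Fox derivatives is familiar from the theory of link modules \cite{FV}. The idea of extending a non-solvable group of finite exponent by a shift is due to de Cornulier and Mann \cite{CM}. What is new in Theorem \ref{th:counter} is that such a group satisfies the recursive laws.
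\end{remark}

\noindent{\it Notational conventions}. We write $a^g=g^{-1}ag$ and $[a,g]=a^{-1}a^g$. Further, $[a,{}_ng]$ is the left-normed commutator in which $g$ occurs $n$ times. An element $u\in G$ is \emph{Engel} if for every $g\in G$ there is $n$ with $[g,{}_nu]=1$. An Engel group is one consisting of Engel elements. The derived and lower central series are denoted by $G^{(i)}$ and $\gamma_i(G)$. The Hirsch--Plotkin radical $\HP(G)$ is the largest locally nilpotent normal subgroup of $G$; all its elements are Engel. Generation is always meant in the abstract sense, and modules are right modules.

A group satisfies a \emph{coset identity} if it has a subgroup $U$ of finite index and elements $g_1,\dots,g_m$ such that some nontrivial word vanishes on $g_1U\times\dots\times g_mU$. This property passes to homomorphic images.

\section{Strategy of proof}\label{sec:strat}

Theorems \ref{th:compact} and \ref{th:graded} rest on two statements. The first one produces Engel elements.

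\begin{theorem}\label{th:Engel}
Let $M$ be a solvable normal subgroup of a group $K$, let $x,y\in K$, and let $d\ge1$. Suppose that $\langle xa,yb\rangle^{(d)}=1$ for all $a,b\in M$. Then for every $u\in\langle x,y\rangle^{(d-1)}$ there is $n$ such that $[g,{}_nu]=1$ for all $g\in M$.
\end{theorem}

The second is a consequence of Zelmanov's theorem on Lie algebras with an identity. For groups satisfying a law it is due to Shumyatsky, Tortora and Tota \cite{STT}.

\begin{theorem}\label{th:ln}
A locally graded Engel group is locally nilpotent, provided each of its finitely generated subgroups satisfies a coset identity.
\end{theorem}

We also use two known facts.

\medskip
{\bf(G)} The Engel elements of a solvable group are exactly the elements of its Hirsch--Plotkin radical (Gruenberg, see \cite[12.3.3]{Ro}).

{\bf(LMS)} The quotient of a locally graded group by a locally nilpotent normal subgroup is locally graded \cite{LMS}.
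\medskip

\begin{lemma}\label{lem:sub}
If all three-generated subgroups of $G$ are solvable, then the set $E(G)$ of Engel elements of $G$ is a characteristic subgroup.
\end{lemma}

\begin{proof}
Let $u,v\in E(G)$ and $g\in G$. The group $K=\langle u,v,g\rangle$ is solvable, so $u,v\in\HP(K)$ by {\bf(G)}. Hence $uv^{-1}\in\HP(K)$, and $[g,{}_nuv^{-1}]=1$ for some $n$. Thus $E(G)$ is a subgroup, and it is clearly characteristic.
\end{proof}

Let us deduce Theorem \ref{th:graded} by induction on $d$. For $d=0$ the group is trivial, so let $d\ge1$. Take $x,y,g\in G$ and apply Theorem \ref{th:Engel} with $K=M=\langle x,y,g\rangle$. Since $g$ is arbitrary, we obtain
\[
\langle x,y\rangle^{(d-1)}\le E(G).
\]
So $G/E(G)$ satisfies the hypotheses with $d-1$ in place of $d$, and $E(G)$ is an Engel group. Suppose that $G$ is locally graded. It satisfies a nontrivial law, so $E(G)$ is locally nilpotent by Theorem \ref{th:ln}, and $G/E(G)$ is locally graded by {\bf(LMS)}. In both cases the induction hypothesis applies to $G/E(G)$, and Theorem \ref{th:graded} follows.

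Theorem \ref{th:Engel} is proved in Section \ref{sec:mod} and Theorem \ref{th:ln} in Section \ref{sec:lie}. Compact groups and Corollary \ref{cor} are treated in Section \ref{sec:comp}. Section \ref{sec:rec}, which is independent of the others, contains the proof of Theorem \ref{th:counter}.

\section{Fox derivatives and Engel elements}\label{sec:mod}

In this section $F$ is the free group on $x,y$, and $d\ge1$ is fixed. Let $k$ be $\Z$ or a field, and let $\varepsilon\colon kF\to k$ be the augmentation. Its kernel $\omega$ is a free right $kF$-module with basis $x-1$, $y-1$. The Fox derivatives are defined by
\begin{equation}\label{eq:fox}
f-\varepsilon(f)=(x-1)\,\partial_xf+(y-1)\,\partial_yf .
\end{equation}
On $\omega$ they are homomorphisms of right $kF$-modules.

Let $J_0$ be the two-sided ideal of $\Z F$ generated by all $\partial_xw$ and $\partial_yw$ with $w\in F^{(d)}$. By (\ref{eq:fox}) it contains $w-1$ for all such $w$.

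\begin{prop}\label{prop:nil}
For every $u\in F^{(d-1)}$, some power of $u-1$ lies in $J_0$.
\end{prop}

We begin with a statement about ideals of $kF$. It uses Magnus' theorem: for a field $k$, the substitution $x\mapsto1+X_1$, $y\mapsto1+X_2$ embeds $kF$ in the ring of power series over $k$ in two noncommuting variables. In particular, $\bigcap_n\omega^n=0$.

\begin{lemma}\label{lem:leavitt}
Let $k$ be a field and $J$ a two-sided ideal of $kF$. Suppose that $w-1\in J$ for all $w\in F^{(d)}$, and that $\partial_xf,\partial_yf\in J$ for all $f\in J\cap\omega$. Then $J=kF$.
\end{lemma}

\begin{proof}
If $J\subseteq\omega$, then (\ref{eq:fox}) gives $J\subseteq\omega J$, whence $J\subseteq\bigcap_n\omega^n=0$. This is false, so there is $f\in J$ with $\varepsilon(f)=1$.

Put $X=x-1$, $Y=y-1$, $e_x=-\partial_xf$ and $e_y=-\partial_yf$. The elements
\[
fX=X+(f-1)X,\qquad fY=Y+(f-1)Y
\]
lie in $J\cap\omega$. Differentiating them, we find that in $S=kF/J$
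\begin{equation}\label{eq:leavitt}
e_xX=1,\qquad e_yX=0,\qquad e_xY=0,\qquad e_yY=1 .
\end{equation}

Assume that $S\ne0$. Let $z=yxy^{-1}$, and put
\[
X_1=x-1=X,\qquad X_2=z-1=(X+YX)y^{-1}.
\]
Define elements of $S$ by
\[
v_0=e_ye_y,\qquad e_1=e_x-e_xe_y,\qquad e_2=ye_xe_y .
\]
By (\ref{eq:leavitt}) we have $v_0Y^2=1$, so $v_0\ne0$. Moreover,
\[
\begin{aligned}
v_0X&=0,&\quad e_1X&=1,&\quad e_2X&=0,\\
v_0YX&=0,& e_1YX&=-1,& e_2YX&=y.
\end{aligned}
\]
Therefore
\begin{equation}\label{eq:shift}
v_0X_j=0,\qquad e_iX_j=\delta_{ij}\qquad(i,j=1,2).
\end{equation}

Let $V\subseteq S$ be the span of the elements $v_0e_{i_1}\cdots e_{i_n}$, $n\ge0$. By (\ref{eq:shift}), $V$ is invariant under right multiplication by $X_1$ and $X_2$, and each of its elements is annihilated by all sufficiently long monomials in $X_1,X_2$. Hence, for any word $w$, the element $w(x,z)$ acts on $V$ as the Magnus series of $w$ does.

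Choose $1\ne w\in F^{(d)}$, and let $\lambda X_{i_1}\cdots X_{i_n}$ be a nonzero term of least degree in the series of $w-1$. Then (\ref{eq:shift}) gives
\[
v_0e_{i_n}\cdots e_{i_1}\bigl(w(x,z)-1\bigr)=\lambda v_0\ne0 .
\]
But $w(x,z)\in F^{(d)}$, so $w(x,z)=1$ in $S$. This contradiction proves the lemma.
\end{proof}

The next lemma is a weak form of the Artin--Rees property.

\begin{lemma}\label{lem:AR}
Let $W$ be an abelian normal subgroup of a group $H$, and let $\fa$ be the augmentation ideal of $kW$. If $f\in kH$ is a linear combination of $m$ elements of $H$, then
\[
f\fa^m\subseteq\fa f\,kW .
\]
\end{lemma}

\begin{proof}
Let these elements be $g_1,\dots,g_m$, and take $t_1,\dots,t_m\in\fa$. Define linear operators on $kH$ by
\[
D_i(r)=rt_i-(g_it_ig_i^{-1})\,r .
\]
Each $D_i$ preserves every subspace $g_j\,kW$. Since $kW$ is commutative, $D_i$ annihilates $g_i\,kW$. Hence $D_1\cdots D_m(f)=0$. On expanding this expression we get the term $ft_1\cdots t_m$, and all the other terms lie in $\fa f\,kW$.
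\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nil}]
Put $R_\Z=\Z F/J_0$. Let $k$ be $\Q$ or $\F_p$, and put $R=R_\Z\otimes k$. Set $H=F/F^{(d)}$ and $W=H^{(d-1)}$, and let $\fa$ be the augmentation ideal of $kW$. Then $W$ is an abelian normal subgroup of $H$, and $R$ is a quotient of $kH$.

Let $\partial$ be either of the two Fox derivatives. The kernel of $kF\to kH$ is the sum of the right ideals $(w-1)kF$, $w\in F^{(d)}$. By the definition of $J_0$, the composite $\omega\xrightarrow{\ \partial\ }kF\to R$ vanishes on this kernel. It therefore induces a homomorphism of right $kH$-modules from the augmentation ideal of $kH$ to $R$, which we again call $\partial$.

Let $J$ consist of those $f\in kF$ for which $f\fa^n=0$ in $R$ for some $n$. Since $g\fa^n=\fa^ng$ for $g\in H$, this is a two-sided ideal. It contains $w-1$ for all $w\in F^{(d)}$. Let $f\in J\cap\omega$, say $f\fa^n=0$ in $R$. Applying Lemma \ref{lem:AR} to the image of $f$ in $kH$, we obtain in $R$
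\[
(\partial f)\,\fa^m=\partial(f\fa^m)\subseteq\partial(\fa)\,f\,kW\subseteq Rf\,kW
\]
for some $m$. Thus $(\partial f)\,\fa^{m+n}\subseteq Rf\fa^n=0$, that is, $\partial f\in J$. By Lemma \ref{lem:leavitt}, $1\in J$. So $t=u-1$ is nilpotent in $R$.

Now let $k$ vary. From $k=\Q$ we get integers $a,l\ge1$ with $lt^a=0$ in $R_\Z$. From $k=\F_p$ we see that some power of $t$ lies in $pR_\Z$, for every prime $p$. Hence $t^b\in lR_\Z$ for some $b$, and $t^{a+b}=0$ in $R_\Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Engel}]
Let $F$ act on $A=M^{(i)}/M^{(i+1)}$ by conjugation through the given elements $x,y$, and write $A$ additively. For $a,b\in M^{(i)}$ and $w\in F$, we have
\[
w(xa,yb)=w(x,y)\,c(w)\quad\text{in } K/M^{(i+1)},
\]
where $c(w)\in A$. The function $c$ satisfies $c(gh)=c(g)h+c(h)$, $c(x)=a$ and $c(y)=b$. Hence
\[
c(w)=a\,\partial_xw+b\,\partial_yw .
\]
If $w\in F^{(d)}$, then $w(xa,yb)=w(x,y)=1$ by hypothesis, so $c(w)=0$. As $a$ and $b$ are arbitrary, $J_0$ annihilates $A$.

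By Proposition \ref{prop:nil}, there is $m$ with $A(u-1)^m=0$. This means that $[g,{}_mu]\in M^{(i+1)}$ for all $g\in M^{(i)}$. Since $M$ is solvable, the theorem follows.
\end{proof}

\section{Engel groups with a coset identity}\label{sec:lie}

We prove Theorem \ref{th:ln}. The argument is that of \cite{STT}; we include it because we need coset identities as well as laws.

For a group $K$ and a prime $p$, let $(D_i)$ be the Zassenhaus $p$-filtration of $K$. Let $L_p(K)$ be the subalgebra generated by $D_1/D_2$ in the Lie $\F_p$-algebra $\bigoplus_iD_i/D_{i+1}$. We use the following results.

\begin{enumerate}
\item If $K$ satisfies a coset identity, then $L_p(K)$ satisfies a polynomial identity \cite[Theorem 1]{WZ}.
\item A finitely generated Lie algebra with a polynomial identity is nilpotent if all commutators in its generators are ad-nilpotent \cite[Theorem 1.1]{Ze}.
\item If $K$ is finitely generated and $L_p(K)$ is nilpotent, then the pro-$p$ completion of $K$ is $p$-adic analytic, and hence linear \cite{La}, \cite{DDMS}.
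\item A linear Engel group is locally nilpotent \cite{Gr}.
\end{enumerate}

Let $K$ be a finitely generated locally graded Engel group with a coset identity. We have to show that $K$ is nilpotent.

For a homogeneous element $h\in L_p(K)$, the Engel condition shows that each generator of $L_p(K)$ is annihilated by some power of $\operatorname{ad}h$. For large $s$, the derivation $(\operatorname{ad}h)^{p^s}$ thus kills all the generators, and so it is zero. By (1)--(4), the image $K_p$ of $K$ in its pro-$p$ completion is nilpotent.

Let $c$ be the class of $K_2$. The quotient of $K/\gamma_{c+2}(K)$ by its torsion subgroup is residually a finite $2$-group, so it has class at most $c$. Hence $\gamma_{c+1}(K)/\gamma_{c+2}(K)$ is finite. If $p$ does not divide its order, then $K_p$ has class at most $c$. So the classes of all the groups $K_p$ are bounded. Finite Engel groups are nilpotent, and we conclude that $K/T$ is nilpotent, where $T$ is the intersection of all subgroups of finite index in $K$.

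Next we show that $T$ is finitely generated. For $a,t\in K$, the conjugates of $a$ by the powers of $t$ generate the same subgroup as the finitely many elements $[a,{}_it]$, $i\ge0$. It follows that, in a finitely generated Engel group, every normal subgroup with cyclic quotient is finitely generated. Since $K/T$ is polycyclic, repeated use of this fact shows that $T$ is finitely generated.

Suppose that $T\ne1$. As $K$ is locally graded, $T$ has a proper characteristic subgroup $T_1$ of finite index. The finitely generated finite-by-nilpotent group $K/T_1$ is residually finite, so $T\le T_1$. This is a contradiction. Hence $T=1$, and Theorem \ref{th:ln} is proved. \qed

\section{Compact groups}\label{sec:comp}

The Hirsch--Plotkin radical of a compact group need not be closed, so we work in a class of abstract groups. Let $\mathcal X$ be the class of locally graded groups in which every three-generated subgroup is solvable and every finitely generated subgroup satisfies a coset identity.

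This class is closed under taking subgroups. By {\bf(LMS)}, it is also closed under taking quotients by locally nilpotent normal subgroups. Lemma \ref{lem:sub} and Theorem \ref{th:ln} give
\begin{equation}\label{eq:EHP}
E(G)=\HP(G)\qquad\text{for all }G\in\mathcal X .
\end{equation}

\begin{prop}\label{prop:coset}
Let $G\in\mathcal X$, and let $N$ be a normal subgroup with $G/N$ solvable. Suppose there are $x,y\in G$ and $d\ge0$ such that $\langle xa,yb\rangle^{(d)}=1$ for all $a,b\in N$. Then $G$ has a finite series of normal subgroups with locally nilpotent factors.
\end{prop}

\begin{proof}
We use induction on $d$. If $d=0$, then $xa=1$ for all $a\in N$, so $N=1$ and $G$ is solvable.

Let $d\ge1$. Put $P=\HP(N)$, and let $C$ be the centralizer of $N/P$ in $G$. The group $(C\cap N)/P$ is abelian and $C/(C\cap N)$ is solvable. So $C$ has a finite series of normal subgroups of $G$ with locally nilpotent factors. In particular, $G/C\in\mathcal X$.

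Let $a,b\in N$ and $u\in\langle xa,yb\rangle^{(d-1)}$. We claim that $u\in C$. For $g\in N$, the group $K=\langle xa,yb,g\rangle$ is solvable. Theorem \ref{th:Engel}, applied to $K$, to $M=K\cap N$ and to the pair $xa,yb$, gives $[g,{}_nu]=1$ for some $n$. Since $[h,u]\in N$ for every $h\in N\langle u\rangle$, the element $u$ is Engel in $N\langle u\rangle$. By (\ref{eq:EHP}),
\[
[N,u]\le N\cap\HP(N\langle u\rangle)\le P,
\]
which proves the claim.

Thus $G/C$ and $NC/C$ satisfy the hypotheses with $d-1$ in place of $d$, and the induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:compact}]
It is enough to find a finite normal series with locally nilpotent factors. Indeed, the upper Hirsch--Plotkin series, which is characteristic, then reaches $G$ in finitely many steps.

A nonabelian compact connected Lie group contains a copy of $SU(2)$ or $SO(3)$, and hence a free subgroup of rank two. By the Peter--Weyl theorem, the identity component of $G$ is therefore abelian. Factoring it out, we may assume that $G$ is profinite.

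Let $L$ be a closed subgroup of $G$. The sets
\[
Z_d=\{(x,y)\in L\times L:\ \langle x,y\rangle^{(d)}=1\},\qquad d\ge0,
\]
are closed and cover $L\times L$. By Baire's theorem, one of them contains a set $xU\times yU$, where $U$ is an open normal subgroup of $L$.

First take for $L$ the closure of a finitely generated subgroup $K$. We may choose $x,y\in K$, and then any nontrivial word in the $d$-th derived subgroup of the free group of rank two gives a coset identity for $K$. As $G$ is residually finite, it follows that $G\in\mathcal X$.

Now take $L=G$ and $N=U$. The finite group $G/N$ is solvable by Theorem \ref{th:Th}, and Proposition \ref{prop:coset} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) Locally nilpotent groups are elementary amenable, and elementary amenability is preserved by extensions. Let $Q$ be a finitely generated just infinite section. It inherits a finite normal series with locally nilpotent factors, so $\HP(Q)\ne1$. Then $\HP(Q)$ has finite index, and hence is finitely generated and nilpotent. Its centre is a nontrivial normal subgroup of $Q$, so it has finite index too.

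(ii) Let $G_i$ be such groups, with $|G_i|\to\infty$ and with generating tuples $(g_{i1},\dots,g_{ir})$. The $r$ elements $(g_{ij})_i$, $1\le j\le r$, generate a residually finite subgroup of $\prod_iG_i$ to which Theorem \ref{th:graded} applies. This subgroup is amenable by (i), and it maps onto every $G_i$. The finite quotients of a finitely generated amenable group do not form a family of expanders with respect to the images of a fixed finite generating set \cite{LW}.
\end{proof}

\section{Recursive sequences}\label{sec:rec}

In this section we prove Theorem \ref{th:counter}. The point is that the commutator weight of $u_n$ grows exponentially with $n$, while $u_n$ involves only polynomially many free generators of the derived subgroup.

Let $F$ now be the free group on $x_1,\dots,x_k$.

\begin{prop}\label{prop:thin}
Let $(u_n)$ be a descending recursive sequence in $F$. There is a constant $C$ such that, for all large $n$, we have $u_n\in E_n^{(n-2)}$ for some subgroup $E_n\le F'$ generated by at most $Cn^k$ elements.
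\end{prop}

\begin{proof}
Write $u_{n+1}=f(u_n,x_1,\dots,x_k)$ with $f\in\langle z\rangle*F$. For every $j$, we have $u_n\in F^{(j)}$ for all large $n$. Hence $f(1,x_1,\dots,x_k)$ lies in every $F^{(j)}$, and so it is trivial. Thus $f$ lies in the normal closure $Z$ of $z$:
\begin{equation}\label{eq:f}
f=\prod_i a_i^{-1}z^{\epsilon_i}a_i,\qquad a_i\in F,\quad\epsilon_i=\pm1 .
\end{equation}
If some $u_n$ is trivial, so are all later ones, and there is nothing to prove. Assume therefore that $u_n\ne1$ for all $n$.

We claim that $f\in Z'$. The image of $f$ in $Z/Z'\cong\Z F$ is $\theta=\sum_i\epsilon_ia_i$. Suppose that $\theta\ne0$. Then the image of $\theta$ in $\Lambda_j=\Z[F/F^{(j)}]$ is nonzero for all large $j$. For one such $j$ there is $n$ with $u_n\in F^{(j)}\setminus F^{(j+1)}$. The ring $\Lambda_j$ has no zero divisors, because $F/F^{(j)}$ has a finite series with torsion-free abelian factors. By the Magnus embedding, $F^{(j)}/F^{(j+1)}$ is a submodule of a free $\Lambda_j$-module. In this module $u_{n+m}=u_n\theta^m\ne0$ for all $m$, so the sequence never enters $F^{(j+1)}$. This contradiction proves the claim. It follows by induction that $u_n\in F^{(n-1)}$ for all $n$.

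Identify $F'$ with the fundamental group of the standard Cayley graph of $\Z^k$, based at $0$. For $n\ge2$ the word $u_n$ is a loop. By (\ref{eq:f}), the loop $u_{n+1}$ is a product of translates of $u_n^{\pm1}$, joined to the origin by paths of length at most $\max_i|a_i|$. Hence there is an integer $c$ such that $u_n$ stays in the cube $[-cn,cn]^k$ for all $n\ge2$.

Let $E_n$ be the fundamental group of the connected subgraph spanned by this cube. It contains $u_n$, and it is a free factor of $F'$ of rank at most $k(2cn+1)^k$. Applying a retraction $F'\to E_n$ to the inclusion $u_n\in(F')^{(n-2)}$, we obtain $u_n\in E_n^{(n-2)}$.
\end{proof}

We now construct the group. Fix a prime $p$ and put $q=p^2$. Let
\[
O=\F_p[\,t_i:i\in\Z\,]/(t_i^2:i\in\Z),
\]
and let $\fm$ be the ideal generated by the $t_i$. Since the Frobenius map is additive, $a^p=0$ for every $a\in\fm$. Consider the group
\[
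B=1+M_q(\fm),
\]
with rows and columns indexed by $\Z/q$. For $i\ne j$, let $e_{ij}(a)$ be the elementary matrix with entry $a$ in position $(i,j)$.

Let $\sigma$ be the automorphism of $B$ which sends every $t_i$ to $t_{i+1}$ and adds $1$ to all row and column indices. Put
\[
b=e_{01}(t_0),\qquad\Gamma_p=\langle\sigma,b\rangle\le\langle\sigma\rangle\ltimes B .
\]

\begin{lemma}\label{lem:class}
Any $r$ elements of $B$ generate a nilpotent subgroup of class at most $q^2(p-1)r$.
\end{lemma}

\begin{proof}
These elements lie in $1+M_q(I)$, where $I$ is an ideal of $O$ generated by $q^2r$ elements of $\fm$. The $p$-th power of each generator is zero, so $I^{q^2(p-1)r+1}=0$. It remains to note that $\gamma_j(1+M_q(I))\le1+M_q(I^j)$.
\end{proof}

\begin{lemma}\label{lem:nonsolv}
The group $\Gamma_p$ is residually a finite $p$-group, and it is not solvable.
\end{lemma}

\begin{proof}
For $N=p^s$ with $s\ge2$, identify the variables $t_i$ whose indices agree modulo $N$. This maps $B$ onto a finite $p$-group $B_N$, on which $\sigma^N$ acts trivially. So $\Gamma_p$ maps to the finite $p$-group $(\Z/N)\ltimes B_N$. A nontrivial element has a nontrivial image when $N$ is large.

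The group $\Gamma_p$ contains all the elements $b^{\sigma^n}=e_{n,n+1}(t_n)$. We prove the following by induction on $m$: given $i\ne j$ and a finite set of variables, there is a nonzero monomial $\mu$ avoiding these variables such that $e_{ij}(\mu)\in\Gamma_p^{(m)}$. We use the relation
\begin{equation}\label{eq:St}
[e_{il}(\mu),e_{lj}(\nu)]=e_{ij}(\mu\nu)\qquad(i,l,j\text{ distinct}).
\end{equation}

Let $m=0$. Write $j=i+h$ with $1\le h<q$, and take a large $n\equiv i\pmod q$. Repeated use of (\ref{eq:St}) gives $e_{ij}(t_nt_{n+1}\cdots t_{n+h-1})\in\Gamma_p$.

For the inductive step, choose $l\ne i,j$, which is possible as $q\ge4$. Take $e_{il}(\mu)$ and $e_{lj}(\nu)$ in $\Gamma_p^{(m)}$, where $\mu$ and $\nu$ avoid the given variables and have no variable in common. Then $\mu\nu\ne0$, and $e_{ij}(\mu\nu)\in\Gamma_p^{(m+1)}$ by (\ref{eq:St}).
\end{proof}

We can now finish the proof of Theorem \ref{th:counter}. Let $(u_n)$ be a descending recursive sequence in $F$, and let $\varphi\colon F\to\Gamma_p$ be any homomorphism. Then $\varphi(F')\le B$. By Proposition \ref{prop:thin} and Lemma \ref{lem:class}, the group $\varphi(E_n)$ is nilpotent of class at most $q^2(p-1)Cn^k$, and
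\[
\varphi(u_n)\in\varphi(E_n)^{(n-2)}\le\gamma_{2^{n-2}}\bigl(\varphi(E_n)\bigr).
\]
Hence $\varphi(u_n)=1$ once $2^{n-2}>q^2(p-1)Cn^k$. This inequality holds for all large $n$ and does not involve $\varphi$. Together with Lemma \ref{lem:nonsolv}, this proves Theorem \ref{th:counter}. \qed

\end{document}
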